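\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathfrak{z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spinor structures in codimension four]{Spinor Structures in Codimension Four: an Elementary Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Celikbas--Laxmi--Weyman theorem on spinor structures over regular local rings, polynomial rings, and more generally factorial rings. We also show that the theorem is false for general Gorenstein local rings, even normal ones.
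\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of spinor coordinates for Gorenstein ideals of codimension four. These coordinates go back to Reid \cite{Re}.

Suppose that $2$ is a unit in a local or graded ring $R$, and that
\begin{equation}\label{res}
\F:\ 0\to F_4\xrightarrow{d_4}F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}R
\end{equation}
minimally resolves $R/I$, where $I$ is Gorenstein of grade $4$. The module $F_2$ carries a symmetric form $Q$. When $Q$ is hyperbolic, a spinor structure on $\F$ is a spinor whose square is the Buchsbaum--Eisenbud multiplier $a_3$. Celikbas, Laxmi and Weyman \cite[Theorem 4.2]{CLW} assert that one exists (1) over a local ring, if $Q$ is hyperbolic, and (2) for homogeneous ideals in a polynomial ring over an algebraically closed field.

The hypothesis on the local ring needs care. The arXiv version states (1) for Gorenstein local rings, and its proof treats $R$ as a normal domain. According to \cite[Remark 4.2]{GCNW}, the journal version assumes that $R$ is regular. We prove (2) in full, and (1) for all factorial local rings, hence for all regular ones; see Theorem~\ref{main}. We do not prove (1) for all Gorenstein local rings, because \emph{that statement is false}, even for complete normal domains; see Theorem~\ref{counter}. For normal domains the exact obstruction is a $2$-torsion divisor class; see Corollary~\ref{normal}.

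The proof in \cite{CLW} passes to the fraction field and uses representations of the spin group and the isotropic Grassmannian. The shortest earlier proof we know is due to Guerrieri, Chmiel, Ni and Weyman \cite[Remark 4.2]{GCNW}, who pointed out a missing scalar in \cite{CLW} and saw that factoriality suffices. They map $U=\operatorname{Spec}R\setminus V(I)$ to the isotropic Grassmannian, pull back its spinor embedding, trivialize a line bundle using $\operatorname{Pic}U=0$, and extend sections from $U$ to $\operatorname{Spec}R$. Both arguments take as known that the Pl\"ucker embedding is the square of the spinor embedding.

Our proof uses no groups, Grassmannians or sheaves, and it assumes no theorem about spinors. We multiply a spinor by elements of $\im d_3$ for as long as the product stays nonzero, and divide by the greatest common divisor of its coordinates. Two one-line identities show that the result is a spinor structure. These identities belong to the Cartan--Chevalley theory of pure spinors \cite[Chapter III]{Ch}, and the division is the elementary counterpart of $\operatorname{Pic}U=0$.

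Sections~\ref{sec:spin} and~\ref{sec:res} set up the squaring map and the multiplier. Section~\ref{sec:main} contains the proof. Section~\ref{sec:ex} constructs the counterexample and plays no part in the proof.

\section{Background on spinors}\label{sec:spin}

All rings are commutative and Noetherian, and contain $\frac12$.

\subsection{The spinor module}
Let $V$ be a free $R$-module with a symmetric form $Q$ and a \emph{hyperbolic basis} $e_{\pm1},\dots,e_{\pm m}$. This means that $Q(e_i,e_j)$ is $1$ if $i=-j$ and $0$ otherwise. Let $S=S_+\oplus S_-$ be the exterior algebra on $e_{-1},\dots,e_{-m}$, split into its even and odd parts. It has the monomial basis $u_J$, where $J\subset[1,m]$. For $i>0$, let $e_{-i}$ act on $S$ by left multiplication and $e_i$ by the corresponding contraction. Then
\[
vw+wv=Q(v,w)\qquad(v,w\in V).
\]
Let $\beta(s,t)$ be the coefficient of $u_{[1,m]}$ in $\bar s\wedge t$, where the bar reverses the order of factors. Then
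\begin{equation}\label{adj}
\beta(vs,t)=\beta(s,vt)\qquad(v\in V).
\end{equation}
This is clear for $v=e_{-i}$. For $v=e_i$ and monomials $s,t$, both sides vanish unless $s=e_{-i}\wedge s'$ and $t=e_{-i}\wedge t'$, and then both are the top coefficient of $\bar{s'}\wedge e_{-i}\wedge t'$.

\subsection{The squaring map $\p$}
The antisymmetrized product of vectors acting on $S$ is defined by $[\ ]=1$ and
\[
[v,v_1,\dots,v_k]=\tfrac12\bigl(vX+(-1)^kXv\bigr),\qquad X=[v_1,\dots,v_k].
\]
It is alternating, since $[v,v,v_1,\dots,v_k]=\frac14(v^2X-Xv^2)=0$. For pairwise orthogonal vectors it is the ordinary product. We use $Q$ to identify $\bigwedge^mV$ with the alternating $m$-forms on $V$, and define $\p(s)\in\bigwedge^mV$ by
\[
\p(s)(v_1,\dots,v_m)=\beta\bigl(s,[v_1,\dots,v_m]s\bigr).
\]

\begin{lemma}\label{key}
Let $s=\sum s_Ju_J\in S$.
\begin{enumerate}
\item[(a)] The coordinate of $\p(s)$ indexed by $-J\cup J^c$ is $\pm s_J^2$, with a sign independent of $s$.
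\item[(b)] If $vs=0$, then $\p(s)(v,v_2,\dots,v_m)=0$ for all $v_2,\dots,v_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\prod_{i\in J}e_i\prod_{i\notin J}e_{-i}$ sends $s$ to $\pm s_Ju_{J^c}$, and $\beta(s,u_{J^c})=\pm s_J$.

(b) Put $X=[v_2,\dots,v_m]$. By \eqref{adj} the value is $\frac12\beta(vs,Xs)\pm\frac12\beta(s,Xvs)=0$.
\end{proof}

\begin{remark}
Up to sign, this is the map $\p$ of \cite[Section 2.3]{CLW}. That map is the spin-equivariant quadratic map $S_\pm\to\bigwedge^mV$, which is unique up to a scalar in characteristic zero. It is normalized to send a basis spinor to a basis vector, and is carried to other rings from $\mathbb Z[\frac12]$. Our map is defined over $\mathbb Z[\frac12]$ and has this normalization. It is equivariant because, by \eqref{adj}, the operators $[v,w]$ spanning $\mathfrak{so}(V)$ are skew-adjoint for $\beta$. This remark serves only to match the definitions.
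\end{remark}

\section{Background on self-dual resolutions}\label{sec:res}

Let $R$ be a local ring or a graded polynomial ring over a field. In the second case all data are homogeneous. An ideal $I$ of grade $4$ is \emph{Gorenstein} if the minimal resolution of $R/I$ has the form \eqref{res} with $F_4\cong R$. The ranks are then $1,m+1,2m,m+1,1$ for some $m$. The statement of the theorem involves two standard structures on $\F$.

The first is a graded-commutative multiplication satisfying the Leibniz rule, for which the pairings $F_i\otimes F_{4-i}\to F_4\cong R$ are perfect; see \cite{KM,Re}. We write $Q$ for the pairing on $F_2$. The Leibniz rule gives $Q(x,d_3y)=-(d_2x)y$, so
\begin{equation}\label{lag}
(\im d_3)^\perp=\ker d_2=\im d_3 .
\end{equation}

The second is the multiplier $a_3\in\bigwedge^mF_2$ of \cite[Theorem 3.1]{BE}. It is the unique element such that $\bigwedge^md_3$ is the composite
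\begin{equation}\label{mult}
{\textstyle\bigwedge^m}F_3\cong F_3^*\xrightarrow{\ d_4^*\ }R\xrightarrow{\ a_3\ }{\textstyle\bigwedge^m}F_2 .
\end{equation}
The first isomorphism depends on a generator of $\bigwedge^{m+1}F_3$. Changing this generator multiplies $a_3$ by an arbitrary unit.

\section{Spinor structures over factorial rings}\label{sec:main}

\begin{definition}
Suppose that $V=F_2$ has a hyperbolic basis. A \emph{spinor structure} on $\F$ is an element $s$ of $S_+$ or $S_-$ such that $a_3=u\,\p(s)$ for a unit $u\in R$.
\end{definition}

\begin{theorem}\label{main}
Let $I\subset R$ be a Gorenstein ideal of grade $4$, and let $\F$ be the minimal free resolution of $R/I$.
\begin{enumerate}
\item If $R$ is a factorial local ring containing $\frac12$ and $Q$ is hyperbolic, then $\F$ has a spinor structure.
\item If $R$ is a polynomial ring over an algebraically closed field $k$ of characteristic not $2$ and $I$ is homogeneous, then $Q$ is hyperbolic and $\F$ has a spinor structure.
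\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{GCNW}, the unit $u$ records the ambiguity in $a_3$. For a suitable generator of $\bigwedge^{m+1}F_3$ we get $a_3=\p(s)$, which is \cite[Definition 4.1]{CLW}. In case (2) every unit is a square, so every generator will do. By Lemma~\ref{key}(a), the coordinates of $a_3$ indexed by $-J\cup J^c$ are then, up to sign, the squares of the \emph{spinor coordinates} $s_J$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) We work over the fraction field $K$. By \eqref{lag}, the subspace $L=\im d_3\otimes K$ satisfies $L=L^\perp$ and has dimension $m$. Its elements anticommute as operators on $S\otimes K$, so any product of $m+1$ of them is zero. Choose a nonzero product
\[
s=v_1\cdots v_j\,u_\emptyset,\qquad v_1,\dots,v_j\in L,
\]
with $j\ge0$ maximal. Then $s$ is even or odd, and $Ls=0$. Rescale $s$ to be \emph{primitive}, that is, to have coordinates in $R$ with no common prime factor.

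By Lemma~\ref{key}(b), the form $\p(s)$ factors through $(F_2\otimes K)/L$. It therefore lies on the line $\bigwedge^mL^\perp=\bigwedge^mL$. By \eqref{mult}, so does $a_3$.

The vector $\p(s)$ is primitive by Lemma~\ref{key}(a). The vector $a_3$ is primitive too. Indeed, for a prime element $\pi$ we have $I\not\subset(\pi)$, so $\F_{(\pi)}$ is split exact. Hence $\pi$ does not divide $\bigwedge^md_3$, and by \eqref{mult} it does not divide $a_3$. Two proportional primitive vectors differ by a unit, so $a_3=u\,\p(s)$.

(2) The argument above did not use that $R$ is local, so we only need a hyperbolic basis. We use the standard square root trick. Write $Q$ as a matrix in a homogeneous basis, let $Q_0$ be its constant part, and put $Q=Q_0(1+N)$. The endomorphism $N$ preserves degrees and its entries have no constant term, so it is nilpotent. Also $N^tQ_0=Q_0N$. The binomial series $g=(1+N)^{1/2}$ is thus a finite sum with coefficients in $\mathbb Z[\frac12]$, and $g^tQ_0g=Q_0g^2=Q$. Finally, $Q_0$ is hyperbolic, being nondegenerate of even rank over the algebraically closed field $k$.
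\end{proof}

The same proof settles the case of normal domains. For a nonzero vector $s$ over $K$, let $\dv s$ be the divisor whose coefficient at each height one prime is the least valuation of a coordinate of $s$.

\begin{corollary}\label{normal}
Let $R$ be a normal local domain, let $Q$ be hyperbolic, and let $s=v_1\cdots v_ju_\emptyset$ be as above. Then $2\dv s$ is principal, and $\F$ has a spinor structure if and only if $\dv s$ is principal.
\end{corollary}

\begin{proof}
As above, $a_3=\lambda\p(s)$ with $\lambda\in K$, while $\dv a_3=0$ and $\dv\p(s)=2\dv s$. Hence $2\dv s=-\dv\lambda$. If $\dv s$ is principal, rescale $s$ to make it zero; then $\lambda$ is a unit. Conversely, if $a_3=u\,\p(t)$, then Lemma~\ref{key}(a) gives $\lambda/u=\kappa^2$ for some $\kappa\in K$, and $\dv s=-\dv\kappa$.
\end{proof}

\section{Example of a resolution without a spinor structure}\label{sec:ex}

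Let $A=\C[[x_1,\dots,x_4]]$, and let $R\subset A$ be the subring of even power series. As a ring of invariants, $R$ is a complete normal local domain. It is Gorenstein, since it is free over $\C[[x_1^2,\dots,x_4^2]]$ and the socle of the closed fibre is spanned by $x_1x_2x_3x_4$.

\begin{theorem}\label{counter}
The ring $R$ has a Gorenstein ideal of grade $4$ for which $Q$ is hyperbolic but $\F$ has no spinor structure, for any choice of multiplication and hyperbolic basis.
\end{theorem}

We show that a spinor structure forces a certain length to be divisible by $8$. We then violate this condition with a complex, with a module, and finally with a cyclic module. The parity argument in Lemma~\ref{reduce} follows Mumford \cite{Mu}. Step 2 below is algebraic surgery in the sense of Ranicki \cite{Ra}, and Step 3 is a self-dual variant of Smoke's passage to cyclic modules \cite{Sm}.

\subsection{A numerical obstruction}
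Put $A'=\C[[x_1,x_2,x_3]]$. Modules over $A$ and $A'$ carry a parity $M=M^+\oplus M^-$ for which the $x_i$ are odd. Parity is independent of homological degree and introduces no signs. Maps preserve parity unless they are called odd. We write $\Pi$ for change of parity and $M^\vee$ for the $\C$-dual. A \emph{finite complex} is a bounded complex of modules of finite length.

For a finite complex $M$, let $\mathcal K(M)$ be its total Koszul complex on $x_1,x_2,x_3$, with odd exterior generators. Put
\[
T(M)=H(\mathcal K(M))=\Tor^{A'}(\C,M),\qquad h(M)=\dim_\C T(M).
\]
Self-duality of the Koszul complex gives
\begin{equation}\label{dual}
T_i(M^\vee)^\pm=\bigl(T_{3-i}(M)^\mp\bigr)^\vee .
\end{equation}

Call a finite complex $M$ over $A$ \emph{admissible} if $\Tor^A(\C,M)^-=0$. The odd part of its Koszul complex on all four variables is the cone of $x_4:\mathcal K(M)^+\to\mathcal K(M)^-$. So $M$ is admissible exactly when $x_4:T(M)^+\to T(M)^-$ is bijective. Admissibility is preserved by shifts, duals, extensions and quasi-isomorphisms. For $q\geq1$ put
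\[
\z=(x_1^{2q},\dots,x_4^{2q}),\qquad \bar A=A/\z .
\]
Each $A/\z^c$ is admissible, because its resolution is extended from $\C[[x_1^{2q},\dots,x_4^{2q}]]$. Also $h(\bar A)=16q$.

Call $M$ \emph{symmetric} if it has a perfect graded-symmetric pairing $M\otimes_\C M\to\C$ which is a chain map and for which the $x_i$ are self-adjoint.

\begin{lemma}\label{obstruct}
Let $B=A/\mathfrak a\ne0$ be symmetric and admissible. Then $I=\mathfrak a\cap R$ is Gorenstein of grade $4$, and $Q$ is hyperbolic. If $\F$ has a spinor structure, then $8$ divides $h(B)$.
\end{lemma}

\begin{proof}
The Artinian ring $B$ is Gorenstein, so its minimal $A$-resolution has length $4$ and ends in rank one. By admissibility this resolution has even bases. It is therefore $\F\otimes_RA$, where its even part $\F$ resolves $B^+=R/I$. As $R/I$ has finite length, $I$ is Gorenstein of grade $4$. The form $Q$ is diagonalizable of even rank and all units of $R$ are squares, so $Q$ is hyperbolic.

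For a matrix $a$ over $R$, let $\nu(a)$ be the least order in $x_4$ of its entries after setting $x_1=x_2=x_3=0$. This number is even whenever it is finite. Now $T(B)$ is the homology of $\F\otimes_R\C[[x_4]]$ and has finite length. Smith normal form and \eqref{mult} give
\[
\dim T_3(B)=\nu(d_4),\qquad \dim T_2(B)=\nu({\textstyle\bigwedge^m}d_3)=\nu(a_3)+\nu(d_4).
\]
By \eqref{dual}, $h(B)=2\nu(a_3)+4\nu(d_4)$. If $a_3=u\,\p(s)$, then $\nu(a_3)=2\nu(s)$ by Lemma~\ref{key}(a). So $h(B)=4\nu(s)+4\nu(d_4)$ is divisible by $8$.
\end{proof}

\begin{lemma}\label{reduce}
Let $M$ be symmetric, and let $Y\subset Y^\perp$ be a subcomplex such that $Y$ and $Y^\perp/Y$ are admissible. Then $M$ is admissible and $h(M)\equiv h(Y^\perp/Y)\pmod 8$.
\end{lemma}

\begin{proof}
Since $M/Y^\perp=Y^\vee$, the complex $M$ is admissible. Let $E$ be the odd part of its Koszul complex on $x_1,\dots,x_4$. It is exact. Exterior multiplication and the pairing on $M$ make $E$ self-dual, with a symmetric form on $E_2$. The cycles $Z\subset E_2$ and the subspace $W=\mathcal K_2(M)^-$ are both Lagrangian, and $Z\cap W$ is the space of cycles in $\mathcal K_2(M)^-$. Counting dimensions gives
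\[
\dim(Z\cap W)\equiv\sum_{i\ge2}\dim T_i(M)^-+\sum_{i\ge3}\dim\mathcal K_i(M)^-\pmod2 .
\]
The first sum is $h(M)/4$, by \eqref{dual} and admissibility.

Split $M=Y\oplus M'\oplus Y'$ as a vector space, respecting degree and parity, with $Y'$ an isotropic complement of $Y^\perp$ and $M'=(Y\oplus Y')^\perp$. Conjugate the differential and the $x_i$ by the isometry $\operatorname{diag}(t,1,t^{-1})$. The resulting family extends to $t=0$, where it is the direct sum $Y\oplus(Y^\perp/Y)\oplus Y^\vee$. All its members are symmetric and admissible, so $Z$ moves continuously while $E_2$ and $W$ stay fixed. The parity of $\dim(Z\cap W)$ is constant in a connected family of Lagrangians of a quadratic space. Hence
\[
h(M)\equiv h(Y^\perp/Y)+2h(Y)\pmod 8 .
\]
Finally, $T(Y)^+\cong T(Y)^-$ and $T(Y)$ has Euler characteristic zero. So $\dim T(Y)^+$ is even, and $4$ divides $h(Y)$.
\end{proof}

\subsection{The construction}

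\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemma~\ref{obstruct}, it suffices to find a symmetric admissible $B=A/\mathfrak a$ with $h(B)\equiv4\pmod8$.

\smallskip
\emph{Step 1: a complex.}
Put $y_i=x_i^2$. Over $\C[[y_1,y_2,y_3]]$, consider the module with even generators $a,b$ and the five minimal relations
\[
y_2a,\quad y_3a,\quad y_1b,\quad y_1a-y_2b,\quad y_3^2b .
\]
It has basis $a,b,y_1a,y_3b$ and a two-dimensional socle, so its Betti numbers are $2,5,5,2$. Let $D$ and $G$ be the extensions to $A'$ of this module and of its minimal resolution.

Let $\Lambda$ be the Koszul complex of $A'$ on $y_1,y_2,y_3$, with all basis elements $\epsilon_J$ declared odd. Let $\Lambda'\supset\Lambda$ have basis $\epsilon_\emptyset$ and $\epsilon_J/x_{\min J}$ for $J\neq\emptyset$. This is again a minimal free complex, with one odd and seven even basis elements. The minimal free complex $P=\Lambda'\otimes G$ is quasi-isomorphic to the finite complex $C=\Lambda'\otimes D$, so $T(C)=P\otimes\C$. Thus $\dim T(C)^+=7\cdot14=98$. The subcomplex $\Pi D=\epsilon_\emptyset\otimes D$ of $C$ gives $T(\Pi D)\cong T(C)^-$, with dimensions $2,5,5,2$ in degrees $0,1,2,3$.

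Every element of $T(C)^-$ is the reduction of an odd cycle of $P$. Indeed, $\Lambda\otimes G\to\Pi(G/(y)G)$ is a quasi-isomorphism onto a complex with zero differential, and its kernel lies in $(x_1,x_2,x_3)P$. For $i=0,1$, choose odd cycles $z_{ij}\in P_i$ and $z'_{ij}\in P_{3-i}$ lifting bases of $T_i(C)^-$ and $T_{3-i}(C)^-$. These define a chain map
\[
P^*[3]\to P,\qquad \varphi\mapsto\sum_{i,j}\varphi(z'_{ij})\,z_{ij}.
\]
Local duality gives $C^\vee\simeq\Pi P^*[3]$. We obtain an odd morphism $\xi:C^\vee\to C$ in the derived category. The induced map $T_i(C^\vee)^+\to T_i(C)^-$ is bijective for $i\le1$ and zero for $i\ge2$.

We may assume that $\xi$ is a chain map. To see this, embed $C$ in a bounded injective resolution $\mathcal I$ supported at the maximal ideal, and represent $\xi$ by a map $C^\vee\to\mathcal I$. Enlarge $C+\im\xi$ to a finite subcomplex $\widetilde C$ quasi-isomorphic to $\mathcal I$, by killing surplus homology from the lowest degree upward. Then replace $C$ by $\widetilde C$, and $\xi$ by $\widetilde C^\vee\to C^\vee\to\widetilde C$.

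Let $\rho:C\to C'=\Pi(C/\Pi D)$ be the projection, an odd map. It induces $T(C)^+\cong T(C')^-$, and $T(C')^+=0$. Give
\[
M=C'^\vee\oplus C^\vee\oplus C\oplus C'
\]
the graded-symmetric evaluation pairing, and write $\dagger$ for adjoints. Let $x_4$ act by the self-adjoint nilpotent operator
\[
C'^\vee\xrightarrow{\ \rho^\dagger\ }C^\vee\xrightarrow{\ \xi+\xi^\dagger\ }C\xrightarrow{\ \rho\ }C'\longrightarrow0 .
\]
By \eqref{dual}, each of the three labelled arrows maps $T^+$ of its source bijectively to $T^-$ of its target. For the middle arrow, $\xi$ accounts for degrees $0,1$ and $\xi^\dagger$ for degrees $2,3$. Also $T(C'^\vee)^-=0$. So $M$ is symmetric and admissible, and
\[
h(M)=2(14+98+98)=420\equiv4\pmod8 .
\]

\smallskip
\emph{Step 2: a module.}
Suppose that the lowest homology of $M$ lies in degree $-j<0$. It is generated by even classes, since $H_{-j}(M)\otimes_A\C=\Tor^A_{-j}(\C,M)$. Choose $q$ with $\z M=0$. Choose a finite free $\bar A$-module $X$ with even basis, and a map $\psi$ from $X$ to the cycles of $M_{-j}$ which is onto $H_{-j}(M)$. Place $X$ in degree $1-j$, and give $X\oplus M\oplus X^\vee$ the differential $\partial+\psi\pm\psi^\dagger$, with the sign that makes the pairing a chain map. Its square is zero: $\psi$ lands in the cycles of $M_{-j}$, while $\psi^\dagger$ kills boundaries and vanishes outside $M_j$.

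The new complex has no homology in degrees $\le-j$, and by symmetry none in degrees $\ge j$. By Lemma~\ref{reduce} with $Y=X^\vee$, it is admissible and $h$ is unchanged modulo $8$. We repeat this until only $H_0$ remains. We may therefore assume that $M$ is a symmetric admissible module with $h(M)\equiv4\pmod8$.

\smallskip
\emph{Step 3: a cyclic module.}
Choose $q$ so large that $M$ is an $\bar A$-module with nonzero annihilator. Let $\tau:\bar A\to\C$ be the coefficient of the socle monomial, which is even. Since $\bar A$ is Gorenstein, the pairing on $M$ is $\tau\circ\phi$ for a symmetric $\bar A$-bilinear form $\phi$. No value of $\phi$ is a unit. Let $\Phi$ be the Gram matrix of $\phi$ on $r$ even generators of $M$. Its entries lie in the maximal ideal $\mathfrak n$ of $\bar A^+$, and $M=\bar A^r/\ker\Phi$.

Let $\mathcal P_j$ be the space of complex polynomials of degree at most $j$ in $t_1,t_2,t_3$. Dehomogenizing identifies $\z^j/\z^{j+1}$ with $\bar A\otimes\mathcal P_j$, compatibly with products. Put $c=2^r$ and
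\[
\Gamma=\{\alpha\in\mathbb N^3:|\alpha|\le c\}\setminus\{(2^i,c-2^i,0):1\le i\le r\}.
\]
Evaluation identifies $\mathcal P_j$ with the functions on $\{\alpha\in\mathbb N^3:|\alpha|\le j\}$. Hence $\mathcal P_{c-1}\to\C^\Gamma$ is injective, and $\mathcal P_c\to\C^\Gamma$ is onto, with kernel spanned by the polynomials $b_i=\binom{t_1}{2^i}\binom{t_2}{c-2^i}$. Define $f_0:\mathcal P_{2c}\to\C$ by $f_0(g)=\sum_{\alpha\in\Gamma}g(\alpha)$. The pairing $f_0(gg')$ then has two properties:
\begin{enumerate}
\item[(i)] it embeds $\mathcal P_j$ in the dual of $\mathcal P_{2c-j}$ for $j<c$;
\item[(ii)] its radical on $\mathcal P_c$ has basis $b_1,\dots,b_r$.
\end{enumerate}

Let $f:\mathcal P_{2c}\to\bar A^+$ be a linear map congruent to $f_0$ modulo $\mathfrak n$, extended $\bar A$-linearly. Property (i) persists over the local ring $\bar A$. Fix a complement to the radical in (ii). The form $f(gg')$ on $\bar A\otimes\mathcal P_c$ is the orthogonal sum of a unimodular form on this complement and an $r\times r$ Schur complement $\Sigma(f)$. We have $\Sigma(f_0)=0$, and the derivative of $\Sigma$ at $f_0$ is $\dot f\mapsto(\dot f(b_ib_j))$. This derivative is onto the symmetric matrices, because the products $b_ib_j$ with $i\le j$ have distinct leading monomials. As $\mathfrak n$ is nilpotent, successive approximation gives an $f$ with $\Sigma(f)=\Phi$.

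Extend $\tau\circ f$ from $\z^{2c}/\z^{2c+1}$ to an even linear functional $\mu$ on $A/\z^{2c+1}$. Put
\[
\mathfrak a=\{g\in A:\mu(gA)=0\},\qquad B=A/\mathfrak a,\qquad Y=\z^{c+1}B .
\]
The pairing $\mu(gg')$ makes $B$ symmetric. If $g\in\z^j\setminus\z^{j+1}$ with $j<c$, then (i) gives $g'\in\z^{2c-j}\subset\z^{c+1}$ with $\mu(gg')\ne0$. Hence $\mathfrak a\subset\z^c$ and $Y^\perp=\z^cB$. In particular $Y=(A/\z^c)^\vee$ is admissible. Moreover $Y^\perp/Y$ is the quotient of $\z^c/\z^{c+1}$ by the radical of $f(gg')$, so
\[
Y^\perp/Y\cong\bar A^{|\Gamma|}\oplus(\bar A^r/\ker\Phi)=\bar A^{|\Gamma|}\oplus M .
\]
By Lemma~\ref{reduce}, $B$ is admissible and $h(B)\equiv16q|\Gamma|+h(M)\equiv4\pmod8$.
\end{proof}

\end{document}
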